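\documentclass{article}
\usepackage{enumitem}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Splitting Planar Graphs of Girth $5$ into Two Graphs of Maximum Degree $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Axenovich, Ueckerdt, and Weiner (\textit{Journal of Graph Theory}, 85(3), 2017) colored every planar graph of girth at least $6$ from lists of size $2$ so that all monochromatic components are short paths, and asked about girth $5$.
For girth $5$, the best known bound on the maximum degree of the monochromatic components was $4$, even without lists.
We lower it to the optimal value $2$: every planar graph of girth at least $5$ can be colored from arbitrary lists of size $2$ so that each monochromatic component is a path or a cycle.
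The coloring of one facial $5$-cycle may be prescribed.
We do not bound the lengths of the components.
\end{abstract}

\section{Introduction}

We study how simple the monochromatic components of a $2$-colored planar graph can be made when the graph has no short cycles.
With three colors no assumption on the girth is needed to make all components paths, by a theorem of Poh~\cite{Poh}.
With two colors the answer depends on the girth.
For girth at least $7$, Borodin, Kostochka, and Yancey~\cite{BKY} obtained components with at most two vertices.
For girth at least $6$, Havet and Sereni~\cite{HS} obtained components of maximum degree at most $2$, and Axenovich, Ueckerdt, and Weiner~\cite{AUW} obtained paths of length at most $14$.
Glebov~\cite{Gle} reduced this length to $2$, as conjectured by Borodin and Ivanova~\cite{BI}.
These three results hold for lists.
For girth $4$, neither the degrees nor the path lengths in monochromatic components can be bounded~\cite{Skr99,AUW}.

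This leaves girth $5$, for which it is asked in~\cite{AUW} whether short paths can still be achieved.
Components of bounded order are now available: results of Mies and Moore~\cite{MM} and of Grzesik \textit{et al.}~\cite{GKKLP} each give trees on at most five vertices.
The degree has been the obstacle.
The bound $4$ of \v{S}krekovski~\cite{Skr00} dates from 2000, and to our knowledge it was open whether it can be replaced by $3$.
Here we show that the bound $2$, known for girth $6$, holds for girth $5$ as well.

Given a list $L(v)$ of colors for each vertex $v$, an \emph{$L$-coloring} assigns to every $v$ a color from $L(v)$.
Adjacent vertices may receive the same color.
Our results are as follows.

\begin{theorem}\label{thm:main}
Let $G$ be a planar graph of girth at least $5$, and let $L$ assign a list of size $2$ to each vertex.
Then $G$ has an $L$-coloring in which every vertex has at most two neighbors of its own color.
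That is, every monochromatic component is a path or a cycle.
\end{theorem}

\begin{theorem}\label{thm:extension}
Let $G$ be a plane graph of girth $5$ whose outer face is bounded by a $5$-cycle $C$, and let $L$ assign a list of size $2$ to each vertex outside $C$.
For every coloring of $C$ there is an $L$-coloring of $G-V(C)$ whose monochromatic components are paths or cycles, and for which no edge between $C$ and $G-V(C)$ is monochromatic.
\end{theorem}

Neither the girth nor the degree bound in Theorem~\ref{thm:main} can be lowered.
The theorem carries only the degree bound of~\cite{AUW} over to girth $5$.
It does not exclude monochromatic cycles or long monochromatic paths, so the question of~\cite{AUW} is not fully answered.

\paragraph{Organization of the paper.}
Section~\ref{sec:survey} compares Theorem~\ref{thm:main} with the known bounds.
Theorems~\ref{thm:main} and~\ref{thm:extension} are proved in Sections~\ref{sec:main} and~\ref{sec:extension}.
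Section~\ref{sec:conclusions} discusses what remains open.

\section{Improper Colorings of Planar Graphs of Girth $5$}\label{sec:survey}

\paragraph{Defective colorings.}
As in~\cite{AUW}, let $k_d(g,2)$ be the least $k$ such that all planar graphs of girth at least $g$ have a $2$-coloring whose monochromatic components have maximum degree at most $k$.
An example in~\cite{AUW} shows $k_d(5,2)\ge 2$, and $k_d(5,2)\le 4$ follows from~\cite{Skr00} or~\cite{HS}.
Chen, Raspaud, Wang, and Yu~\cite{CRWY} partitioned these graphs into two forests of maximum degree at most $4$.

A graph is \emph{$(d_1,d_2)$-colorable} if its vertices can be split into two sets inducing maximum degrees at most $d_1$ and $d_2$.
Planar graphs of girth at least $5$ are $(2,6)$-colorable by Borodin and Kostochka~\cite{BK}, and $(3,4)$-colorable by Choi, Yu, and Zhang~\cite{CYZ}.
By Theorem~\ref{thm:main} they are $(2,2)$-colorable, which strengthens both results.

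\paragraph{Fragmented colorings.}
Define $k_f(g,2)$ in the same way, with the number of vertices of a component in place of its maximum degree.
Glebov's theorem gives $k_f(6,2)\le 3$.
Mies and Moore~\cite{MM} decompose the edges of a planar graph of girth at least $5$ into two forests, the second having at most four edges in each component.
A proper coloring of the first forest shows $k_f(5,2)\le 5$.
Both bounds also follow from the partition theorem for the maximum average degree in~\cite{GKKLP}.

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|r|c|c|c|c|}
\hline
girth $g$ & $4$ & $5$ & $6$ & $7$\\
\hline
$k_d(g,2)$ & $\infty$ \cite{Skr99} & $2$ (Thm.~\ref{thm:main}), previously $\le 4$ & $\le 2$ \cite{HS} & $1$ \cite{BKY}\\
\hline
$k_f(g,2)$ & $\infty$ \cite{Skr99} & $\ge 3$ \cite{AUW}, $\le 5$ \cite{MM,GKKLP} & $\le 3$ \cite{Gle} & $2$ \cite{BKY}\\
\hline
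\end{tabular}
\caption{Degree and order of monochromatic components with two colors.}
\end{table}

\begin{corollary}
We have $k_d(5,2)=2$, and the same holds for colorings from lists of size $2$.
\end{corollary}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

A \emph{conflict} is a monochromatic edge.
The number of edges of a path or walk $Q$ is denoted by $\|Q\|$.

\paragraph{Idea of the proof.}
We prove a stronger statement about graphs in a disk whose boundary vertices are precolored.
Strengthening the hypothesis along the outer face and cutting along short paths is Thomassen's method~\cite{Tho}.
In our hypothesis a precolored vertex may hold up to two credits, each permitting one conflict.
The boundary behaves like a cycle of length $5$, and a credit counts as one more unit of length in the girth condition.

In a minimal counterexample all precolored vertices can be taken to be leaves that permit a conflict.
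We then consider shortcuts across the boundary of the uncolored part, which we call links.
The region cut off by a minimal link can be colored last, at the price of one conflict at an end of the link.
This allows us to precolor a boundary path leading to such a link, and to apply induction.

\paragraph{Frames.}
Consider a graph $H$ drawn without crossings in a closed disk, meeting the boundary circle only in vertices.
Vertices on the circle are \emph{outer} and the others are \emph{inner}.
Every inner vertex has a list of two colors.
Every outer vertex $a$ has a color and two \emph{credits} $\ell(a),r(a)\in\{0,1\}$.
Five points of the circle, none of them a vertex, are \emph{marks}.
The words ``before'' and ``after'' refer to the clockwise order on the circle.

For distinct outer vertices $a,b$, let $d(a,b)$ be the number of marks on the clockwise arc from $a$ to $b$.
The \emph{weight} of a walk $Q$ from $a$ to $b$ in $H$ is
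\[
\|Q\|+r(a)+d(a,b)+\ell(b).
\]
We call $H$, with these data, a \emph{frame} if the following hold.
\begin{enumerate}[label=\textbf{(F\arabic*)},itemsep=0pt,leftmargin=3.5em]
\item $H$ has girth at least $5$, and no two outer vertices are adjacent.\label{F1}
\item Every path from an outer vertex to another outer vertex has weight at least $5$.\label{F2}
\end{enumerate}
The paths in~\ref{F2} may pass through further outer vertices, so the condition holds for walks with distinct ends too.
By~\ref{F1}, it is automatic when $r(a)+d(a,b)+\ell(b)\ge 3$.
Deleting vertices from a frame gives a frame, and so does reflecting it while exchanging $\ell$ and $r$.

A coloring of the inner vertices from their lists is \emph{good} if every inner vertex is in at most two conflicts and every outer vertex $a$ is in at most $\ell(a)+r(a)$ conflicts.

\begin{theorem}\label{thm:frame}
Every frame has a good coloring.
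\end{theorem}

Theorem~\ref{thm:main} is the case without outer vertices.
For the rest of this section suppose that Theorem~\ref{thm:frame} is false.
Call a frame \emph{minimal} if it has no good coloring and, subject to this, has as few inner vertices as possible.

\paragraph{Structural properties of minimal frames.}
Let $Q$ be a path from an outer vertex $a$ to an outer vertex $b$.
If no other vertex of $Q$ lies on the clockwise arc from $a$ to $b$, then $Q$ and this arc bound a closed disk $D(Q)$.
Call $Q$ \emph{tight} if its weight is $5$.
For a tight path $D(Q)$ is always defined.
Indeed, if another vertex $x$ of $Q$ were on the arc, the subpath from $a$ to $x$ would be at least two edges shorter than $Q$, and so would have weight at most $4$.

\begin{lemma}\label{lem:tight}
If $Q$ is a tight path in a minimal frame $H$, then the interior of $D(Q)$ is disjoint from $H$.
\end{lemma}
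\begin{proof}
Let $Q$ run from $a$ to $b$, and let $B$ be the set of outer vertices strictly between $a$ and $b$.
The path $Q$ has no chord, as a chord gives a path of smaller weight.
No $x\in B$ has a neighbor $y$ on $Q$, since the weights of the paths $aQyx$ and $xyQb$ would sum to $5+2+\ell(x)+r(x)\le 9$.
So it suffices to show that the set $X$ of vertices in the interior of $D(Q)$ is empty.

Suppose it is not, and take a good coloring of $H-X$.
We define a frame on $D(Q)$ with inner vertices $X$, outer vertices $B\cup V(Q)$, and all edges that have an end in $X$.
Vertices of $B$ keep their credits, and vertices of $Q$ get none.
We keep the $d(a,b)$ marks of the arc.
We add one mark on each edge of $Q$, $r(a)$ marks immediately after $a$, and $\ell(b)$ marks immediately before $b$.
As $Q$ is tight, there are five marks.

To check~\ref{F2}, let $Q'$ be a path from $x$ to $y$ in the new graph, and let $A$ be the clockwise part of the new boundary from $x$ to $y$.
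If $A\subseteq Q$, then $Q'\cup A$ contains a cycle, so the weight $\|Q'\|+\|A\|$ is at least $5$.
Otherwise prolong $Q'$ along $Q$, so that it starts at $a$ if $x\in V(Q)$, and ends at $b$ if $y\in V(Q)$.
This gives a walk between distinct outer vertices of $H$, whose weight in $H$ equals the new weight of $Q'$.
So~\ref{F2} holds.

Since $Q$ contains an inner vertex of $H$, the new frame has a good coloring.
In it, no vertex of $Q$ has a conflict with $X$.
All neighbors of $B$ lie in $X$.
Hence the two colorings together form a good coloring of $H$, a contradiction.
\end{proof}

A \emph{pin} is an outer vertex $a$ of degree $1$ with $\ell(a)=r(a)=1$.
The pins of an inner vertex are the pins adjacent to it.

\begin{lemma}\label{lem:pins}
There is a minimal frame all of whose outer vertices are pins.
In every such frame, no vertex has three pins of the same color.
\end{lemma}
\begin{proof}
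Take a minimal frame and delete its isolated outer vertices.
Suppose that an outer vertex $b$ has edges $e_1,\dots,e_k$ in this order, where $k\ge 2$ and $e_1$ is next to the part of the circle before $b$.
By Lemma~\ref{lem:tight}, a tight path can end at $b$ only with $e_1$, and can start at $b$ only with $e_k$.
Replace $b$ by consecutive outer vertices $b_1,b_2$ of the same color, with no mark between them.
Attach $e_1$ to $b_1$ and the other edges to $b_2$.
Put $\ell(b_1)=\ell(b)$, $r(b_2)=r(b)$, and $r(b_1)=\ell(b_2)=0$.

A path containing both $b_1$ and $b_2$ has length at least $5$.
Any other path keeps its weight unless it starts at $b_1$ or ends at $b_2$.
In that case it was not tight, and it loses at most $1$.
So we have a frame, and it is minimal because a good coloring of it would be good for the old frame.

Repeat this until all outer vertices have degree $1$.
Then give both credits to every outer vertex that has one, which does not change the set of good colorings.
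Now every outer vertex is a pin or is \emph{hard}, meaning that it has degree $1$ and no credit.

Consider any minimal frame of this kind.
Suppose that an inner vertex $y$ has $h$ hard neighbors and $p$ pins, where $h\ge 1$ or three of the pins have the same color.
Color $y$ differently from a hard neighbor if $h\ge1$, and differently from those three pins otherwise.
It remains to extend this to a good coloring.

If $h+p=1$, move $y$ along its edge to the place of its hard neighbor, delete that neighbor, and give $y$ both credits.
The weights are unchanged, so minimality gives the extension.

Otherwise let $a_1,\dots,a_k$ be the outer neighbors of $y$ in clockwise order, where $k=h+p\ge2$ and $a_{k+1}=a_1$.
Let $5+\varepsilon_i$ be the weight of the path $a_iya_{i+1}$, so $\varepsilon_i\ge0$.
These weights sum to $2k+5+2p$, whence
\[
\textstyle\sum_i\varepsilon_i=5-3h-p\le 2 .
\]
In particular $h\le 1$.
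So $y$ has no conflict with a hard vertex, and at most $3h+p-3=2-\sum_i\varepsilon_i$ conflicts with pins.

We turn each sector $D(a_iya_{i+1})$ into a frame.
Delete $a_i$ and $a_{i+1}$, and make $y$ an outer vertex.
Keep the marks of the arc, put $1+r(a_i)$ marks on the side $ya_i$, and put $1+\ell(a_{i+1})$ marks on the side $a_{i+1}y$.
This makes $5+\varepsilon_i$ marks.
Choose credits with $\ell(y)+r(y)=\varepsilon_i$, and remove $r(y)$ marks from the first side and $\ell(y)$ marks from the second.
A path starting at $y$ now has the old weight of its prolongation to $a_i$, and a path ending at $y$ has the old weight of its prolongation to $a_{i+1}$.
All other weights are unchanged.
So each sector has a good coloring, in which $y$ is in at most $\varepsilon_i$ conflicts.
Together these colorings give the extension, a contradiction.
\end{proof}

If all outer vertices are pins, then~\ref{F2} says only that any two pins of the same vertex are separated by a mark on both arcs.
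In particular, each vertex has at most five pins.
From now on, $H$ is a minimal frame whose outer vertices are all pins, chosen with as many pins as possible.
Adding a pin cannot create a good coloring, so no pin can be added to $H$ without violating planarity or~\ref{F2}.
In particular, $H$ has a pin.

Let $R$ be the subgraph induced by the inner vertices.
By minimality $R$ is connected.
Its minimum degree is at least $2$: a vertex with at most one neighbor in $R$ could be colored last, differently from that neighbor, and would be in at most two conflicts by Lemma~\ref{lem:pins}.

\begin{lemma}\label{lem:boundary}
Let $a$ be a pin of $x$, and let the next pin $b$ in clockwise order be a pin of $y$.
Then either $x=y$ and $d(a,b)=1$, or $xy$ is an edge and $d(a,b)=0$.
The interior of $D(axb)$ or $D(axyb)$, respectively, is disjoint from $H$.
\end{lemma}
\begin{proof}
Let $F$ be the face of $H$ in the disk that touches the circle just after $a$.
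Follow its boundary from $a$ through $x$ to the next vertex $z$.

Suppose that $z$ is a pin.
As $H$ is connected, $z=b$ and $F$ is the interior of $D(axb)$.
We have $d(a,b)\ge1$ by~\ref{F2}.
If $d(a,b)\ge 2$, we could add a pin of $x$ between two of these marks.

Now suppose that $z$ is inner.
We cannot add a pin of $z$ in $F$ immediately after $a$, so $z$ has a pin $b'$ with $d(a,b')=0$ or $d(b',a)=0$.
In the second case $b'zxa$ is tight.
By Lemma~\ref{lem:tight}, the edge $xz$ is then next to $xa$ on both sides around $x$, so $x$ has degree $1$ in $R$, which is impossible.
Hence $axzb'$ is tight, and Lemma~\ref{lem:tight} gives $b'=b$ and the remaining claim.
\end{proof}

Read the pins clockwise, and group consecutive pins that have the same neighbor.
By Lemma~\ref{lem:boundary} these neighbors form the boundary walk $W$ of the outer face of $R$, and only the edges of pins lie between $W$ and the circle.
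Write $W$ as a periodic sequence $(w_i)_{i\in\mathbb Z}$, with $N$ terms in one turn.
As $R$ has minimum degree at least $2$, we have $w_{i-1}\neq w_{i+1}$.

Let the $i$th group consist of $m_i+1$ pins.
There are $m_i$ marks between them, and there is no mark between consecutive groups, so $m_1+\dots+m_N=5$.
We call the term $w_i$ \emph{plain} if $m_i=0$, and a \emph{corner} otherwise.
For $i<j$ put
\[
g(i,j)=m_{i+1}+\dots+m_{j-1}.
\]

Several frames below have a part of $W$ on their boundary.
We say that $w_k$ is \emph{placed in the standard way} if there are $m_k$ marks between $w_{k-1}$ and $w_k$, and $\ell(w_k)=1$ exactly when $w_k$ is plain.
If $w_{s+1},\dots,w_t$ are placed in the standard way, then
\begin{equation}\label{eq:standard}
d(w_s,w_t)+\ell(w_t)\ \ge\ g(s,t)+1 .
\end{equation}
Credits of new outer vertices are $0$ unless specified.

\paragraph{Links.}
A \emph{link} is a triple $(i,j,Q)$ such that
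\begin{itemize}[itemsep=0pt]
\item $j\ge i+2$ and $g(i,j)\le 2$,
\item $Q$ is a path in $R$ from $w_i$ to $w_j$, possibly a single vertex, that avoids $w_{i+1},\dots,w_{j-1}$, and
\item the \emph{size} $\|Q\|+g(i,j)$ is at most $3$.
\end{itemize}
It lies \emph{within} $[s,t]$ if $s\le i$ and $j\le t$.
It is \emph{minimal} if no link lies within a proper subinterval of $[i,j]$.

Let $\widehat Q$ be $Q$ prolonged by the last pin of the $i$th group and the first pin of the $j$th group.
These pins are distinct, since $j\le i+N$, and $j=i+N$ forces $m_i\ge3$.
The \emph{interior} of the link is the set $X$ of vertices in the interior of $D(\widehat Q)$.
It contains $w_{i+1},\dots,w_{j-1}$.
Every neighbor of $X$ outside $X$ is a vertex of $Q$ or a pin in one of the groups $i+1,\dots,j-1$.

\begin{lemma}\label{lem:links}
~
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item Every link has size $2$ or $3$.\label{L1}
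\item Let $s<t$ and $g(s,t)\le2$. Let $Q$ be a walk in $R$ from $w_s$ to $w_t$ with $\|Q\|+g(s,t)\le 3$ that misses at least one of the edges $w_sw_{s+1}$ and $w_{t-1}w_t$. Then some link within $[s,t]$ has size at most $\|Q\|+g(s,t)$.\label{L2}
\item Let $(i,j,Q)$ be a link such that no link of size $2$ lies within a proper subinterval of $[i,j]$. Then $w_{i+1},\dots,w_{j-1}$ are distinct, and the only edges between them and $Q$ are $w_iw_{i+1}$ and $w_{j-1}w_j$. If the link has size $2$, then some link lies within $[i,j-1]$.\label{L3}
\item A minimal link $(i,j,Q)$ has size $3$, the terms $w_{i+1}$ and $w_{j-1}$ are plain, and $Q\cup w_iw_{i+1}\cdots w_j$ is a chordless cycle.\label{L4}
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{L1}: The weight of $\widehat Q$ is the size plus $4$, and $\widehat Q$ is not tight by Lemma~\ref{lem:tight}.

\ref{L2}: We may assume that $Q$ is a path and, by symmetry, that it misses $w_{t-1}w_t$.
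Take the largest $s'<t$ with $w_{s'}\in V(Q)$, and the subpath of $Q$ from $w_{s'}$ to $w_t$.
If $s'=t-1$ we get a cycle of length at most $4$.
So $s\le s'\le t-2$, and the subpath gives the link.

\ref{L3}: A repeated vertex gives, by~\ref{L2} applied to a one-vertex walk, a link of size at most $2$ within a proper subinterval.
Suppose that $w_kz$ is a further edge with $i<k<j$ and $z\in V(Q)$.
The lengths of $w_iQzw_k$ and $w_kzQw_j$, together with $g(i,k)$ and $g(k,j)$, sum to at most $\|Q\|+2+g(i,j)\le5$.
So~\ref{L2} again gives a link of size at most $2$ within a proper subinterval.

If $j=i+2$, then $Q\cup w_iw_{i+1}w_j$ is a cycle, so $\|Q\|=3$ and $m_{i+1}=0$.
If $j\ge i+3$, then adding the edge $w_jw_{j-1}$ to $Q$ gives a link from $i$ to $j-1$, unless the size is $3$ and $m_{j-1}=0$.
This proves the last claim.

\ref{L4}: The preceding paragraph and its mirror image show that the size is $3$ and that $m_{i+1}=m_{j-1}=0$.
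Thus $1\le\|Q\|\le3$, and by~\ref{L3} we have a cycle.
A chord with both ends on $Q$ is excluded by the girth, one with exactly one end on $Q$ by~\ref{L3}, and one with no end on $Q$ by~\ref{L2}.
\end{proof}

In the situation of~\ref{L3}, each $w_k$ with $i<k<j$ has no pins other than those of the $k$th group.
In particular, it has only one pin if it is plain.
We call the cycle in~\ref{L4} the \emph{cycle of the link}.
The interior of a minimal link consists of $w_{i+1},\dots,w_{j-1}$ and the vertices inside its cycle, and the latter have no pins.

\paragraph{Coloring the interior of a link.}
The next lemma leaves one vertex $u$ untouched, so that $u$ can take a conflict along $W$.

\begin{lemma}\label{lem:fill}
Let $(i,j,Q)$ be a minimal link with cycle $Z$, let $I=\{w_{i+1},\dots,w_{j-1}\}$, and let $u\in\{w_{i+1},w_{j-1}\}$.
Every coloring of $Z$ extends to the vertices inside $Z$ so that each of them is in at most two conflicts, each plain vertex of $I\setminus\{u\}$ gets at most one new conflict, and the other vertices of $Z$ get none.
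\end{lemma}
\begin{proof}
By symmetry let $u=w_{j-1}$.
Take the disk bounded by $Z$ and delete the edges of $Z$.
Place $w_{i+1},\dots,w_{j-2}$ in the standard way, and put one mark on $w_{j-2}w_{j-1}$, on $w_{j-1}w_j$, and on each edge of $Q$.
There are $g(i,j)+2+\|Q\|=5$ marks.
Inequality~\eqref{eq:standard} holds for all $i\le s<t\le j$, and $d(w_i,w_j)=g(i,j)+2$.
By the minimality of $H$ it suffices to verify~\ref{F2}.

Let $Q'$ be a path from $x$ to $y$, and let $A$ be the clockwise part of $Z$ from $x$ to $y$.
If $A\subseteq Q$, the weight is at least $5$ by the girth.
If $x,y\in I$ and $A\supseteq Q$, then $d(x,y)+\ell(y)\ge \|Q\|+2\ge3$, which suffices.

In the remaining cases prolong $Q'$ along $Q$, so that it starts at $w_i$ if $x\in V(Q)$, and ends at $w_j$ if $y\in V(Q)$.
We get a walk of some length $\lambda$ from $w_s$ to $w_t$, where $i\le s<t\le j$, that uses no edge of $w_i\cdots w_j$.
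If $(s,t)\ne(i,j)$, then $\lambda+g(s,t)\ge4$ by Lemma~\ref{lem:links}\ref{L2}, and $Q'$ has weight at least $\lambda+g(s,t)+1$.
If $(s,t)=(i,j)$, then $\lambda+g(i,j)\ge3$, because every link within $[i,j]$ is minimal and so has size $3$.
Here $Q'$ has weight $\lambda+g(i,j)+2$.
\end{proof}

\begin{lemma}\label{lem:size}
Every link has size $3$.
\end{lemma}
\begin{proof}
Suppose not.
Let $(i,j,Q)$ be a link of size $2$ with $j-i$ as small as possible, and let $X$ be its interior.
Lemma~\ref{lem:links}\ref{L3} applies to it.
Among the links $(s,t,Q')$ within $[i,j]$, choose one with $t$ smallest, and then with $s$ largest.
This link is minimal, $t\le j-1$, and no link lies within $[i,t-1]$.
Let $Z$ be its cycle.

The path $Q'$ stays in $D(\widehat Q)$.
Otherwise, as $w_t\notin V(Q)$, it would have a subpath of length at most $2$ outside this disk with both ends on $Q$, giving a cycle of length at most $4$.
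So all vertices inside $Z$ belong to $X$.

Take a good coloring of $H-X$.
Color the vertices of $P=\{w_{i+1},\dots,w_{t-1}\}$ in order, each differently from its predecessor on $W$.
By Lemma~\ref{lem:links}\ref{L2} and~\ref{L3}, the only edges from $P$ to $P\cup V(Q)$ are those of the path $w_i\cdots w_{t-1}$, so none of them is a conflict.

Let $Y$ be the set of vertices of $X\setminus P$ that are not inside $Z$.
It contains $w_t,\dots,w_{j-1}$.
We build a frame with inner vertices $Y$.
Its boundary follows $w_i\cdots w_{t-1}$, the edge from $w_{t-1}$ to its pin, the circle up to the end of $\widehat Q$, and then $\widehat Q$ back to $w_i$.
Its outer vertices are $V(Q)$, $P$, and the pins of $w_t,\dots,w_{j-1}$, which we call the old pins.
Its edges are all edges between its vertices that have an end in $Y$.
Since $Z$ is chordless, $w_{s+1},\dots,w_{t-2}$ are isolated in it, and $w_{t-1}$ is adjacent only to $w_t$.

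Place $P$ in the standard way, and in addition put $r(w_{t-1})=1$.
Keep the credits of the old pins and the marks between them.
Put one mark between $w_{t-1}$ and the first old pin, two marks between the last old pin and $w_j$, and one mark on each edge of $Q$.
There are $g(i,j)+3+\|Q\|=5$ marks.
We check~\ref{F2} for a path from $x$ to $y$.
\begin{itemize}[leftmargin=1.5em]
\item If $x$ and $y$ are old pins, the weight is the same as in $H$.
If only $x$ is an old pin, then $r(x)+d(x,y)\ge3$.
\item If only $y$ is an old pin, then $d(x,y)\ge1$ and $\ell(y)=1$.
A weight below $5$ requires length $2$, $r(x)=0$, and $d(x,y)=1$.
Then $x=w_p$ is adjacent to some $w_k$ with $i\le p\le t-2$, $t\le k<j$, and $g(p,k)=0$.
This contradicts Lemma~\ref{lem:links}\ref{L1} and~\ref{L2}.
\item Suppose that neither is an old pin.
If the arc from $x$ to $y$ passes the old pins, then $d(x,y)\ge3$.
If it is contained in $Q$, the girth gives the claim.
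Otherwise $y=w_k\in P$.
Prolonging the path along $Q$ if $x\in V(Q)$, we get a walk of some length $\lambda$ from $w_p$ to $w_k$, where $i\le p<k$, that misses $w_{k-1}w_k$.
No link lies within $[i,t-1]$, so $\lambda+g(p,k)\ge4$.
By~\eqref{eq:standard} the weight is at least $5$.
\end{itemize}

Color $Y$ by a good coloring of this frame.
Then color the inside of $Z$ by Lemma~\ref{lem:fill} with $u=w_{t-1}$.
The vertices of $Q$ get no new conflict, and the last step adds none at $Y$.
A corner in $P$ has conflicts only with its pins, hence at most two.
A plain vertex $w_k\in P$ has at most one conflict with its pin and at most one more.
The latter is with $Y$ if $k\le s$ or $k=t-1$, and with the inside of $Z$ otherwise.
So $H$ has a good coloring, a contradiction.
\end{proof}

Lemmas~\ref{lem:links}\ref{L2} and~\ref{lem:size} give the following.
If $s<t$, and $Q$ is a walk in $R$ from $w_s$ to $w_t$ that misses $w_sw_{s+1}$ or $w_{t-1}w_t$, then
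\begin{equation}\label{eq:three}
\|Q\|+g(s,t)\ \ge\ 3 .
\end{equation}
Hence $W$ is a cycle, since $w_s=w_t$ with $s<t<s+N$ would give $g(s,t)+g(t,s+N)\ge6$.
Taking $t=s+N$ shows that $m_s\le2$ for all $s$.

For each vertex of $W$ fix a \emph{preferred color}, namely a color of its list that occurs on as few of its pins as possible.
It occurs on no pin if the vertex is plain.
It occurs on at most one pin if the vertex is a corner, because a corner has at most three pins.

\begin{lemma}\label{lem:exists}
There is a link.
\end{lemma}
\begin{proof}
Suppose not.
Then $W$ has no chord, since one side of a chord has $g\le2$.
Color $W$ properly from its lists if this is possible.
It is possible if two consecutive lists differ: start with a color missing from the preceding list and continue greedily around the cycle.
So if it is not possible, then all lists on $W$ are equal and $W$ is odd.
In that case two consecutive vertices have the same preferred color.
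Give both this color, and color the rest of $W$ so that no other edge of $W$ is a conflict.

In both cases, counting conflicts with pins too, each plain vertex is in at most one conflict and each corner is in at most two.
Take the disk bounded by $W$, delete the edges of $W$, and place all its vertices in the standard way.
By Lemma~\ref{lem:links}\ref{L2} and~\eqref{eq:standard} this is a frame.
A good coloring of it completes a good coloring of $H$, a contradiction.
\end{proof}

\paragraph{Coloring a path from a corner to a link.}
Choose a corner $w_h$ and a minimal link $(i,j,Q)$ with $h\le i$, such that $i-h$ is as small as possible.
Then $w_{h+1},\dots,w_i$ are plain, and no link lies within $[h,i]$.
Let $X$ be the interior of the link and let $Z$ be its cycle.

We define a subpath $P$ of $W$ ending at $w_i$, a proper coloring of $P$ from its lists, and credits on $P$.
For $v\in V(P)$, let $c(v)$ be the number of pins of $v$ that have the color of $v$.
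Let $M$ be the sum of the numbers $m_k$ over $P$.
We require the following.
\begin{enumerate}[label=\textbf{(P\arabic*)},itemsep=0pt,leftmargin=3.5em]
\item $c(v)+\ell(v)+r(v)$ is at most $2$ for all $v\in V(P)$, and at most $1$ for $v=w_i$.\label{P1}
\item $r(x)+\ell(y)\ge1$ whenever $x$ comes before $y$ on $P$.\label{P2}
\item $M+\ell(v)\ge2$ for the first vertex $v$ of $P$.\label{P3}
\end{enumerate}

\textbf{Case 1:} $m_h=1$, and the preferred color of $w_h$ occurs on neither of its pins.\\
Let $P=w_h\cdots w_i$.
Give $w_h$ its preferred color and continue properly up to $w_i$.
Put $\ell(w_h)=1$, and $r(w_k)=1$ for $h\le k<i$.

\medskip
In the other two cases, if $m_h=1$, then $c(w_h)=1$ for either color of $w_h$.

\medskip
\textbf{Case 2:} Case 1 does not hold, and $h<i$ or $m_h=2$.\\
Let $P=w_h\cdots w_i$.
Give $w_i$ its preferred color and continue properly back to $w_h$.
Put $\ell(w_k)=1$ for every $w_k$ on $P$ with $m_k\le1$.
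If $m_h=2$, then $w_h$ has no credit and $c(w_h)\le2$ by Lemma~\ref{lem:pins}; if also $h=i$, then $c(w_h)\le1$.

\medskip
\textbf{Case 3:} Case 1 does not hold, $h=i$, and $m_h=1$.\\
Let $P=w_{i-1}w_i$.
Give $w_{i-1}$ its preferred color and $w_i$ a different color.
Put $r(w_{i-1})=1$, and put $\ell(w_{i-1})=1$ if $w_{i-1}$ is plain.

\medskip
A plain vertex has $c\le1$, and a vertex with its preferred color has $c=0$ if it is plain and $c\le1$ otherwise.
So \ref{P1}--\ref{P3} hold in each case.
The path $P$ has no chord, by Lemma~\ref{lem:links}\ref{L2}.
It is disjoint from $X$.
Otherwise $w_{i+1},\dots,w_{j-1}$ would run around $W$ and include the first vertex of $P$, giving $g(i,j)\ge4$.

Delete from $H$ the set $X$, the pins of $X$ and of $P$, and the edges of $P$.
Move the vertices of $P$, in their order, onto the circle at the place of the last pin of $w_h$.
The marks stay where they are.
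Thus the $M$ marks belonging to $P$ come immediately before $P$, and no mark lies between two consecutive vertices of $P$.
We check~\ref{F2} for a path from $x$ to $y$ in the resulting graph $H'$.
\begin{itemize}[leftmargin=1.5em]
\item If $x,y\notin V(P)$, the weight is the same as in $H$.
\item Let $x,y\in V(P)$.
If $y$ comes before $x$, then $d(x,y)=5$.
Otherwise the path has length at least $4$, by Lemma~\ref{lem:links}\ref{L2} in Cases 1 and 2, and by the girth in Case 3.
Now~\ref{P2} gives the claim.
\item Let $x=w_p\in V(P)$, and let $y$ be a pin of $w_k$, where $p<k<p+N$.
The path consists of a path $Q_0$ from $w_p$ to $w_k$ and one more edge.
The edge $w_pw_{p+1}$ has been deleted, so $\|Q_0\|+g(p,k)\ge3$ by~\eqref{eq:three}.
All marks counted by $g(p,k)$ lie between $x$ and $y$, except for the mark of $w_i$ when $x=w_{i-1}$ in Case 3, and then $r(x)=1$.
So the weight is at least $\|Q_0\|+1+g(p,k)+\ell(y)\ge5$.
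\item Let $y=w_p\in V(P)$, and let $x$ be a pin of $w_k$, where $p-N<k<p$.
If $y$ is the first vertex of $P$, then $r(x)+d(x,y)+\ell(y)\ge3$ by~\ref{P3}.
Otherwise the edge $w_{p-1}w_p$ has been deleted and $d(x,y)\ge g(k,p)$, so~\eqref{eq:three} gives the claim as in the previous item.
\end{itemize}

So $H'$ is a frame with fewer inner vertices than $H$, and it has a good coloring.
All inner vertices of $H$ outside $X$ are now colored.
By~\ref{P1}, each of them is in at most two conflicts, and $w_i$ is in at most one.

Color $w_{j-1},w_{j-2},\dots,w_{i+1}$ in this order, each differently from its successor on $W$.
Then color the inside of $Z$ by Lemma~\ref{lem:fill} with $u=w_{i+1}$.
Since $Z$ is chordless, the only possible conflict between $X$ and $Q$ is $w_iw_{i+1}$.
The plain vertex $w_{i+1}$ has at most this conflict and one with its pin.
Every other plain vertex among $w_{i+1},\dots,w_{j-1}$ has at most one conflict with its pin and one with the inside of $Z$.
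A corner among them has conflicts only with its pins, hence at most two.

Thus $H$ has a good coloring.
This contradiction proves Theorem~\ref{thm:frame}, and with it Theorem~\ref{thm:main}.\qed

\section{Proof of Theorem~\ref{thm:extension}}\label{sec:extension}

Regard $C$ as the boundary circle, delete its edges, and put one mark in the place of each.
The vertices of $C$ keep their prescribed colors and get no credits.
As $G$ has girth $5$, the cycle $C$ has no chord, so~\ref{F1} holds.
A path $Q$ from $a$ to $b$ in $G-E(C)$, together with the clockwise path of $C$ from $a$ to $b$, contains a cycle of $G$.
Hence $\|Q\|+d(a,b)\ge5$, which is~\ref{F2}.
The good coloring given by Theorem~\ref{thm:frame} is the required one.\qed

\section{Conclusions and open questions}\label{sec:conclusions}

We have shown that planar graphs of girth at least $5$ can be colored from lists of size $2$ with monochromatic components of maximum degree at most $2$.
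Among the numbers $k_d(g,2)$, only $k_d(6,2)\in\{1,2\}$ is now undetermined.

The question of Axenovich, Ueckerdt, and Weiner asks for two properties at once, degree at most $2$ and small acyclic components.
Each can now be achieved separately, the first by Theorem~\ref{thm:main} and the second by~\cite{MM} or~\cite{GKKLP}.
Our induction does not combine them.
A pin does not record the monochromatic path that already ends in it, so such paths may be prolonged or joined.
It would be interesting to exclude at least the cycles: can every planar graph of girth $5$ be split into two linear forests?

\end{document}
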